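\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cf{{\mathcal F}}
\def\cu{{\mathcal U}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\ff{{\mathfrak f}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fv{{\mathfrak v}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title{Torus actions and Gromov-Hausdorff limits\\ of noncommutative manifolds}
\author{Claude}
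\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a closed simply connected manifold is, for some
Riemannian metric, a quantum Gromov-Hausdorff limit of noncommutative
Riemannian manifolds of the same dimension and of bounded geometry if and
only if it carries an effective action of the two-torus. The manifolds
which can be approximated in this way are therefore exactly those to which
the construction of Connes and Landi applies. Here a noncommutative
Riemannian manifold is described by its frame bundle, the canonical vector
fields being derivations.

For the remaining simply connected manifolds, among them the two-sphere and
the K3 surface, and for all closed manifolds of negative curvature, a
stability theorem holds: a quantum Riemannian manifold with given bounds
and the same dimension which is close enough to $M$ in Rieffel's distance
is commutative, and its smooth algebra is $C^{\infty}(M)$.

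No deformation parameter and no Poisson bracket are given in advance. The
bracket is constructed on the Lip-ultraproduct, by means of a uniform
estimate of all commutators in terms of finitely many.
\end{abstract}

\section{Introduction}

This paper is about the classical manifolds which can be approximated by
noncommutative ones in the quantum Gromov-Hausdorff distance. We show
that, if the geometry stays bounded and the dimension does not drop, such
an approximation forces the limit to have symmetries, and in the simply
connected case we determine all possible limits up to diffeomorphism.

Rieffel introduced his distance \cite{RiGH} in order to give a meaning to
statements, common in physics, that certain noncommutative spaces converge
to ordinary ones. Two kinds of examples have guided the theory. Matrix
algebras converge to the two-sphere and to the other integral coadjoint
orbits \cite{RiSphere}. Quantum tori, quantum Heisenberg manifolds and the
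isospectral deformations of Connes and Landi \cite{CL} converge to the
manifolds which they deform \cite{RiGH,LiTheta,LiOU,LiHom}. The two kinds
behave differently. The usual differential calculus of the fuzzy sphere
has three directions, one of which disappears in the limit. In the second
kind of example the dimension is preserved, but the construction needs
commuting symmetries of the manifold. One would like to know whether this
need is real.

Guido and Isola \cite{GI} described the limit of a Cauchy sequence as a
Lip-ultraproduct. They showed that the product of the approximating
algebras may be lost in the limit, even for the matricial distance of Kerr
\cite{Kerr}, and they characterised the sequences for which it is
inherited. We use their construction to go one order further: when the
inherited product is commutative, we ask what the limit retains of the
commutators.

To state the result we need a notion of Riemannian manifold. A classical
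oriented $p$-manifold is determined by its orthonormal frame bundle, which
has an action of $SO(p)$ and $p$ canonical horizontal vector fields. We
take the same data on a tracial algebra, with derivations as vector fields,
in the spirit of \cite{Co80,DV}. The algebra of the manifold itself is the
fixed point algebra, and the horizontal derivations give it a Lip-seminorm.
The number $p$ is called the dimension. A sequence has bounded geometry if
it satisfies a uniform Sobolev inequality, uniform lower bounds on the
eigenvalues of the Laplacian, and uniform first order bounds on the
iterated brackets of the derivations. The last condition replaces the
bounds on the curvature and its derivatives. No algebraic relation among
the horizontal derivations is required. The precise conditions are in
Definitions \ref{def:framed} and \ref{def:riem}.

Suppose that such a sequence converges, in Rieffel's distance, to a closed
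Riemannian $p$-manifold $M$. Our main result, Theorem \ref{main}, gives
three possibilities. Either the approximating algebras are eventually
isomorphic to $C^{\infty}(M)$, or $\pi_{1}(M)$ has an infinite nilpotent
normal subgroup, or a torus of dimension at least two acts effectively on
the universal cover and is normalised by the deck group. It follows that a
simply connected manifold is a limit of noncommutative ones, for some
metric, exactly when it has an effective $\bt^{2}$-action (Corollary
\ref{cor:iff}). The two-sphere, the simply connected spin manifolds with
non-zero $\hat A$-genus, and the manifolds of negative curvature are at a
positive distance from all noncommutative manifolds with the same dimension
and given bounds (Corollary \ref{cor:gap}). In particular, the extra
direction of the fuzzy sphere cannot be removed within this class.

The closest earlier work is that of Hawkins \cite{Ha1,Ha2}. He starts from
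a deformation of a compact Riemannian manifold, together with its
differential forms, metric and volume. From the lowest orders in the
deformation parameter he derives equations for the Poisson structure, and
he shows that the solutions are locally built from commuting Killing
fields. Related obstructions were found by Beggs and Majid \cite{BM}. The
idea that a deformed calculus constrains the Poisson structure is taken
from these papers. Our problem differs in two ways. First, a
Gromov-Hausdorff convergent sequence is not a deformation. The algebras
are not identified with each other, and their commutators might live
entirely at frequencies which escape to infinity. Second, the Poisson
structure which we eventually obtain need not satisfy Hawkins' equations,
and the limit metric need not have two commuting Killing fields, as
subsection \ref{ex3} shows. The torus action must be found by topological
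means.

The proof has three steps. In section \ref{sec:limits} we show that the
convergence of the base spaces forces the frame bundles to converge to a
classical principal bundle $P$ over $M$. This uses Rademacher's theorem and
the theorem of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS}. Passing to
frame bundles is a familiar device in the theory of collapse \cite{CFG},
where bounded geometry also produces torus actions.

The second step, in subsection \ref{sub:comm}, rules out the escape of
commutators. An approximate plane wave on $P$ can be transplanted to the
approximating algebras, and its powers are approximate plane waves of
arbitrarily high frequency. Multiplication by them moves any frequency back
to the origin and almost commutes with a given derivation. As a result all
commutators are controlled by finitely many, and after rescaling they
converge to a non-zero Poisson bracket on $P$.

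The third step, in subsection \ref{sub:poisson}, is classical. The bracket
is preserved by a parallelisation of $P$. The theorems of Molino \cite{Mo}
and Carri\`ere \cite{Ca} describe the closures of its symplectic leaves,
and asymptotic cycles \cite{Sc} turn these closures into the orbits of a
torus.

Let us indicate the limits of the result. The frame bundle is part of our
definition, and we do not derive it from the axioms for spectral triples.
We determine the limits, and do not claim that the approximating algebras
are themselves isospectral deformations. For general fundamental groups
our condition is only shown to be necessary.

\section{Quantum manifolds}

In this section we fix the class of spaces and describe the limits of
sequences of bounded geometry. Classical manifolds are connected, and
actions on them are smooth.

\subsection{Frames}

\begin{Dfn}\label{def:framed}
Let $\ca$ be a weakly dense unital $^{*}$-subalgebra of a von Neumann
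algebra with a faithful normal tracial state $\tau$, and let
$X_{1},\dots,X_{d}$ be $^{*}$-derivations of $\ca$ with
$\tau\circ X_{i}=0$. Assume that $\Delta=-\sum X_{i}^{2}$ is essentially
self-adjoint on $H=L^{2}(\tau)$, and that $\ca$ is the intersection of the
domains of the powers of its closure. Put $\Lambda=(1+\Delta)^{1/2}$. We
call $\ca$ a {\it framed quantum manifold} if
\begin{itemize}
\item[$(i)$] $\|a\|\leq C\|\Lambda^{k_{0}}a\|_{2}$ for some $C$ and some
integer $k_{0}\geq1$;
\item[$(ii)$] $\Delta$ has discrete spectrum
$0=\lambda_{0}<\lambda_{1}\leq\lambda_{2}\leq\dots$, with
$\lambda_{j}\geq c_{j}$ for $j\geq1$, where $0<c_{j}\to\infty$;
\item[$(iii)$] $\|Ya\|_{2}\leq C_{Y}\|\Lambda a\|_{2}$ for every real Lie
polynomial $Y$ in the $X_{i}$.
\end{itemize}
A sequence has {\it bounded geometry} if $d,k_{0},C,c_{j},C_{Y}$ can be
chosen the same for all its members.
\end{Dfn}

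The norm closure of $\ca$ is denoted by $A$. We write
$X_{I}=X_{i_{1}}\cdots X_{i_{k}}$ and $|I|=k$, we put
$\Lambda_{r}=(1+r^{2}\Delta)^{1/2}$, and we denote by $E(R)$ the spectral
projection of $\Delta^{1/2}$ for $[0,R]$. The Sobolev norms
$\|\Lambda^{k}a\|_{2}$ make $\ca$ a Fr\'echet space. In the next two
lemmas the constants depend only on the bounds in the definition.

\begin{Lemma}\label{lem:sobolev}
\begin{itemize}
\item[$(i)$] If $Q$ is a product of $k$ Lie polynomials, then
$\|Qa\|_{2}\leq C_{Q}\|\Lambda^{k}a\|_{2}$. Hence
$\|\Lambda_{r}^{k}a\|_{2}$ is equivalent to
$\sum_{|I|\leq k}r^{|I|}\|X_{I}a\|_{2}$, uniformly for $0<r\leq1$.
\item[$(ii)$] Every Lie polynomial $Y$ generates a group $e^{tY}$ of trace
preserving automorphisms of $\ca$, which are bounded for each Sobolev norm.
\end{itemize}
\end{Lemma}

\begin{proof}
$(i)$ The case $k=1$ is assumed. If the statement holds for $k$, it is
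enough to show $\|\Lambda Qa\|_{2}\leq C\|\Lambda^{k+1}a\|_{2}$. We have
\[
\|\Lambda Qa\|_{2}^{2}=\|Qa\|_{2}^{2}+\langle Q\Delta a,Qa\rangle
+\langle[\Delta,Q]a,Qa\rangle,
\]
and $[\Delta,Q]$ is a sum of products of $k+1$ Lie polynomials. These are
skew-symmetric, so in each of the last two terms the first factor can be
moved to the other side. The right hand side is then at most
$C\|\Lambda^{k+1}a\|_{2}\|\Lambda Qa\|_{2}$.

$(ii)$ This is the usual commutator argument. By $(i)$,
$|\langle[\Lambda^{2k},Y]a,a\rangle|\leq c\|\Lambda^{k}a\|_{2}^{2}$. The
bounded skew-adjoint operators $Y_{s}=\Lambda_{s}^{-1}Y\Lambda_{s}^{-1}$
satisfy the same inequality, so
$\|\Lambda^{k}e^{tY_{s}}\Lambda^{-k}\|\leq e^{c|t|}$. Moreover
$\|\Lambda^{k}(Y_{s}-Y)\Lambda^{-k-3}\|\to0$ as $s\to0$. By Duhamel's
formula $e^{tY_{s}}a$ converges in $\ca$ to the solution $e^{tY}a$ of
$\dot a=Ya$. The derivative of $e^{-tY}(e^{tY}a\cdot e^{tY}b)$ vanishes,
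which gives multiplicativity.
\end{proof}

By the Leibniz rule $\ca$ is thus a Fr\'echet algebra. For self-adjoint
$a$, the Sobolev norms of $e^{ita}$ grow polynomially in $t$. Hence $\ca$
is closed under smooth functions of commuting self-adjoint elements.

The next lemma passes from a Sobolev inequality to a metric statement. The
method is that of Junge and Mei \cite{JM}.

\begin{Lemma}\label{lem:heat}
If $a=a^{*}\in\ca$ and $\|X_{i}a\|\leq1$ for all $i$, then
$\|a-e^{-t\Delta}a\|\leq Ct^{1/4}$ for $0<t\leq1$, and
$\|a-\tau(a)\|\leq C$.
\end{Lemma}

\begin{proof}
Let $q$ be even and $e=e^{*}$. On self-adjoint elements the symmetric form
\[
(u,v)_{e}=\sum_{j=0}^{q-2}\tau(e^{j}ue^{q-2-j}v)
\]
is positive semidefinite, because $s\mapsto s^{q-1}$ is increasing. For
$e=e^{-t\Delta}b$ with $b=b^{*}$ we get
$\frac{d}{dt}\tau(e^{q})=-q\sum(X_{i}e,X_{i}e)_{e}\leq0$. Letting
$q\to\infty$, we see that $e^{-t\Delta}$ is bounded in the operator norm,
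uniformly in $t$. Its norm from $L^{2}$ to $L^{\infty}$ is at most
$Ct^{-k_{0}/2}$. By interpolation, its norm from $L^{q}$ to $L^{\infty}$ is
at most $Ct^{-k_{0}/q}$.

Now take $e=a-e^{-t\Delta}a$. By H\"older's inequality,
\[
\frac{d}{dt}\tau(e^{q})=q\sum_{i}(X_{i}e,X_{i}a-X_{i}e)_{e}
\leq q\sum_{i}(X_{i}a,X_{i}a)_{e}\leq dq^{2}\|e\|_{q}^{q-2},
\]
so that $\|e\|_{q}^{2}\leq2dqt$. With $q=4k_{0}$ this gives
$\|e^{-t\Delta}a-e^{-2t\Delta}a\|\leq Ct^{1/4}$, and the first claim
follows by summing over the times $2^{-j}t$. For the second, use the first
with $t=1$ and the inequality $\|a-\tau(a)\|_{2}^{2}\leq d/c_{1}$.
\end{proof}

\begin{Dfn}\label{def:riem}
Let $K=SO(p)$, with Lie algebra $\fk$, and let $d=p+\dim K$. A {\it quantum
Riemannian manifold of dimension $p$} is a framed quantum manifold $\ca$
with a trace preserving action $\alpha$ of $K$, such that
$X_{p+1},\dots,X_{d}$ are the generators of $\alpha$ corresponding to a
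fixed basis of $\fk$, orthonormal for an invariant inner product, and
\[
\alpha_{k}X_{i}\alpha_{k}^{-1}=\sum_{j\leq p}k_{ji}X_{j},
\qquad i\leq p,\ k\in K.
\]
Its {\it base} is the fixed point algebra $\cb=\ca^{K}$, with closure $B$.
For $b=b^{*}\in\cb$ we put
\[
L(b)=\Big\|\sum_{i\leq p}X_{i}(b)^{2}\Big\|^{1/2},
\]
and we extend $L$ to the self-adjoint part of $B$ by closing its unit ball.
\end{Dfn}

For a closed oriented Riemannian manifold, $\ca$ is the algebra of smooth
functions on the oriented orthonormal frame bundle, and $L$ is the
Lipschitz constant.

\begin{rem}\label{rem:trivial}
A framed quantum manifold $\cb$ with $p$ derivations
$\delta_{1},\dots,\delta_{p}$ is the base of a quantum Riemannian manifold
of dimension $p$. Take $\ca=C^{\infty}(K,\cb)$ with the action by right
translations, and $(X_{i}a)(k)=\sum_{j}k_{ji}\delta_{j}(a(k))$. The
Laplacian is the sum of those of $K$ and $\cb$, and bounded geometry is
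preserved.
\end{rem}

\subsection{Ultraproducts}

Fix a free ultrafilter $\cu$ on $\bn$. Unless otherwise stated, limits in
$n$ are taken along $\cu$, and ``almost all $n$'' refers to $\cu$.

We denote by $\dist_{q}$ Rieffel's distance between Lip-normed order-unit
spaces. We use the following results. A sequence is called uniform in
\cite{GI} if its Lipschitz balls are uniformly totally bounded, and such a
sequence has a Cauchy subsequence \cite[Theorem 13.5]{RiGH}. The
Lip-ultraproduct is the closure, in the norm ultraproduct, of the classes
of bounded sequences with bounded Lip-seminorms, and it carries the
quotient seminorm $L_{\cu}$. A Cauchy sequence converges to its
Lip-ultraproduct \cite[Section 2.3]{GI}. Finally, complete spaces at
distance zero are isometrically order isomorphic \cite[Theorem 7.8]{RiGH}.

For a sequence $\ca_{n}$ of bounded geometry, let $\ca_{\cu}$ be the space
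of sequences which are bounded in every Sobolev norm, modulo those with
$\|a_{n}\|_{2}\to0$. By interpolation, the latter tend to zero in every
Sobolev norm, and hence in the operator norm. Thus $\ca_{\cu}$ is a
$^{*}$-subalgebra of the norm ultraproduct of the $A_{n}$.

\begin{Prop}\label{prop:ultra}
Let $\ca_{n}$ be quantum Riemannian manifolds of dimension $p$ with bounded
geometry.
\begin{itemize}
\item[$(i)$] With the induced trace, derivations and action, $\ca_{\cu}$ is
a quantum Riemannian manifold of dimension $p$. Its C$^{*}$-norm is that of
the ultraproduct.
\item[$(ii)$] The $L_{n}$ are Lip-seminorms, and the sequence
$(B_{n},L_{n})$ is uniform. Its Lip-ultraproduct is the self-adjoint part
of the closure $B_{\cu}$ of the base $\cb_{\cu}$ of $\ca_{\cu}$. In
particular it inherits the C$^{*}$-structure.
\item[$(iii)$] $L_{\cu}\leq L$ on the self-adjoint part of $\cb_{\cu}$. For
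$b=b^{*}\in B_{\cu}$ and $v,u_{i}\in\ca_{\cu}$,
\begin{equation}\label{eq:weak}
\Big|\sum_{i\leq p}\tau\big(bX_{i}(vu_{i}^{*})\big)\Big|\leq
L_{\cu}(b)\,\|v\|_{2}\Big(\sum_{i\leq p}\|u_{i}\|_{2}^{2}\Big)^{1/2}.
\end{equation}
\end{itemize}
\end{Prop}

\begin{proof}
$(i)$ Choose orthonormal eigenbases $(e_{j,n})_{j}$ of the Laplacians. By
Definition \ref{def:framed} $(ii)$, the classes of those sequences
$(e_{j,n})_{n}$ whose eigenvalues have a finite limit form an orthonormal
eigenbasis for $\ca_{\cu}$, and $\ca_{\cu}$ consists of the series whose
coefficients have finite Sobolev norms. The three inequalities of the
definition pass to the limit, and so does the action, which is
equicontinuous. Let $z$ be in the norm closure of $\ca_{\cu}$, with
$\|z\|_{2}=0$. The heat semigroups act on this closure, strongly
continuously by Lemma \ref{lem:heat}, and $e^{-t\Delta}z=0$ by the Sobolev
inequality. Hence $z=0$, and the trace is faithful.

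$(ii)$ By Lemma \ref{lem:heat}, the set $\{L_{n}\leq1,\ \tau=0\}$ is within
$Ct^{1/4}$ of its image under $e^{-t\Delta}$. This image lies in $\cb_{n}$
and is bounded in every Sobolev norm, uniformly in $n$. It is therefore
within $C_{t}/R$ of a bounded subset of the range of $E(R)$, whose
dimension is bounded uniformly in $n$. This proves uniformity, and shows
that the Lip-ultraproduct is contained in $B_{\cu}$. The other inclusion is
clear.

$(iii)$ If $b=[b_{n}]\in\cb_{\cu}$ then $L_{n}(b_{n})\to L(b)$. Inequality
\eqref{eq:weak} holds in each $\ca_{n}$, by integration by parts, and
passes to the limit.
\end{proof}

\begin{rem}\label{rem:classical}
Suppose that $\ca_{\cu}=C^{\infty}(P)$ for a closed manifold $P$ with a
locally free action of $K$, that the $X_{i}$ span its tangent spaces, and
that $L$ is the Lipschitz constant for a Riemannian metric on $P/K$. Then
\eqref{eq:weak} bounds the distributional gradient of $b$ by $L_{\cu}(b)$.
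Conversely, an invariant Lipschitz function is a uniform limit of invariant
smooth functions with almost the same Lipschitz constant. So $L_{\cu}$ is
the Lipschitz constant on $P/K$. If this happens for every $\cu$ with the
same $P/K$, then all Cauchy subsequences have this limit, and $B_{n}$
converges to $P/K$.
\end{rem}

\section{Classical limits}\label{sec:limits}

\subsection{Commutative frames}

\begin{Lemma}\label{lem:commutative}
Let $\ca$ be a commutative framed quantum manifold, and let $P$ be the
spectrum of $A$. Assume that at some $y\in P$ the functionals
$g\mapsto(X_{i}g)(y)$ are linearly independent. Then $P$ is a closed
manifold, $\ca=C^{\infty}(P)$, and the $X_{i}$ parallelise $P$.
\end{Lemma}

\begin{proof}
Let $Y$ be a Lie polynomial, or a conjugate of some $X_{i}$ by a product of
flows. Apply $\|Ya\|_{2}\leq C\|\Lambda a\|_{2}$ to $a=\varphi e^{itg}$,
with $g$ real, divide by $t$ and let $t\to\infty$. Since $\varphi$ is
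arbitrary and $\tau$ has full support, we get the pointwise inequality
\begin{equation}\label{eq:pointwise}
|Yg|^{2}\leq C^{2}\sum_{i}|X_{i}g|^{2}.
\end{equation}
So at each point $Y$ is a linear combination of the $X_{i}$. It follows
that the open set $O$ where the $X_{i}$ are independent is invariant under
the flows.

Fix $y\in O$, and real $f=(f_{1},\dots,f_{d})$ in $\ca$ such that the
matrix $(X_{i}f_{j})$ is invertible near $y$. Move a point $z$ near $y$
along the flows of $X_{1},\dots,X_{d}$ in turn, for small times. By the
inverse function theorem with parameters, the values of $f$ can replace
these times as coordinates. We obtain a ball $U$ around $f(y)$, and a
continuous map $\Psi(s,z)$, defined for $s\in U$ and $z$ near $y$, with
\[
f(\Psi(s,z))=s,\qquad\Psi(f(z),z)=z.
\]
For $g\in\ca$ the function $g(\Psi(s,z))$ is smooth in $s$. By
\eqref{eq:pointwise}, the $s$-derivatives are combinations of the $X_{i}$,
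and they span the same space. Thus each $X_{i}$ is tangent to the plaques
$\Psi(U,z)$. An integral curve $c(t)$ of $X_{i}$ in a plaque is a flow
line, since $(e^{-tX_{i}}g)(c(t))$ is constant for every $g$. Therefore a
plaque consists of the points which can be reached from any one of its
points by broken flow lines on which $f$ stays in $U$, and two plaques are
equal or disjoint. Let $Z$ be a small neighbourhood of $y$ in the level set
of $f$. Then $\Psi$ identifies a neighbourhood of $y$ in $P$ with a
neighbourhood of $(f(y),y)$ in $U\times Z$.

We claim that $y$ is isolated in $Z$. Take small concentric balls
$U_{0}\subset U_{1}$ around $f(y)$. Finitely many products of flows move
the pieces of a cover of $\overline{U}_{1}\times Z$ along the plaques into
$U_{0}\times Z$, after shrinking $Z$. The flows preserve $\tau$, so
$\tau(U_{1}\times S)\leq C\tau(U_{0}\times S)$ for all Borel sets
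$S\subset Z$. Let $\varphi\in C_{c}^{\infty}(U_{1})$ be equal to $1$ on
$U_{0}$. For $\chi\in C_{c}(Z)$, the function $a=\varphi(s)\chi(z)$ is
differentiable along the flows, with $\|X_{i}a\|_{2}\leq C\|a\|_{2}$ and
$C$ independent of $\chi$. Pairing $a$ with
$(1-E(R))b=-\sum X_{i}X_{i}\Delta^{-1}(1-E(R))b$, $b\in\ca$, we find
$\|(1-E(R))a\|_{2}\leq CR^{-1}\|a\|_{2}$. Since $E(R)$ has finite rank,
these functions $a$ form a finite dimensional space. This proves the claim.

So $O$ is a manifold, with charts $f$, parallelised by the $X_{i}$. By
functional calculus $C_{c}^{\infty}(O)\subset\ca$. Give $O$ the metric for
which the frame is orthonormal. All constant combinations of the $X_{i}$
are complete, and their brackets are bounded by \eqref{eq:pointwise}. Hence
the map sending such a combination to the image of $z$ under its time one
flow is a local diffeomorphism on a ball of fixed radius, with uniformly
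bounded inverse differential. Short paths from $z$ lift to this ball, so
the metric is complete. A non-compact component of $O$ would then carry
compactly supported functions with bounded gradient and arbitrarily large
oscillation, against Lemma \ref{lem:heat}. So each component is compact.
Its characteristic function belongs to $\ker\Delta=\bc1$, whence $O=P$ is
connected and $\ca=C^{\infty}(P)$.
\end{proof}

\subsection{The limit of the frame bundles}

A commutative base does not by itself make $\ca$ commutative. The next
lemma is where the equality of the dimensions is used.

\begin{Lemma}\label{lem:base}
Let $\ca$ be a quantum Riemannian manifold of dimension $p$. Assume that
$B=C(M)$ for a closed Riemannian $p$-manifold $M$, and that
$\Lip(f)\leq L(f)$ for real $f\in\cb$. Then $\ca$ satisfies the hypotheses
of Lemma \ref{lem:commutative}.
\end{Lemma}

\begin{proof}
Call $y\in M$ {\it good} if there are real $f_{1},\dots,f_{p}\in\cb$ which
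are differentiable at $y$ with independent differentials. Good points are
dense. Indeed, on any small closed ball a chart can be uniformly
approximated by a map with components in $\cb$. The image of this map has
interior points, by degree theory. The map is Lipschitz, so by Rademacher's
theorem and the area formula its Jacobian exists and is non-zero somewhere.

For real $f,g,\psi\in\cb$ put
$\Gamma_{\psi}(f,g)=\sum_{i\leq p}X_{i}(f)\psi^{2}X_{i}(g)$, an element of
$\cb$. Suppose that $f$ is differentiable at $y$, and $f(y)=0$. Let
$\varphi\in\cb$, $0\leq\varphi\leq1$, be equal to $1$ near $y$, and put
$h=t^{-1}\sin(tf)\varphi$. The formula
$X_{i}(e^{itf})=i\int_{0}^{t}e^{isf}X_{i}(f)e^{i(t-s)f}ds$ gives
\[
|df(y)|=|dh(y)|\leq L(h)\leq
\|\varphi\Gamma_{1}(f,f)\varphi\|^{1/2}+L(\varphi)/t.
\]
Letting $t\to\infty$ and shrinking the support of $\varphi$, we get
$|df(y)|^{2}\leq\Gamma_{1}(f,f)(y)$. Apply this to $\psi f$, where $\psi=1$
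near $y$. Since $X_{i}(\psi f)=\psi X_{i}(f)+X_{i}(\psi)f$ and $f(y)=0$, we
obtain
\begin{equation}\label{eq:gram}
|df(y)|^{2}\leq\Gamma_{\psi}(f,f)(y).
\end{equation}

Let $y$ be good, and let $q\in B^{**}\subset A^{**}$ be the minimal
projection at $y$. It is the strong limit of a sequence of such functions
$\psi$, with $0\leq\psi\leq1$. Replacing $q$ by these functions and using
dominated convergence, we see that the average over $K$ of any element of
$C^{*}(A,q)$ lies in $B^{**}$. As $qB^{**}=\bc q$, we have
\begin{equation}\label{eq:ergodic}
z\in C^{*}(A,q)^{K},\quad z=qz\quad\Longrightarrow\quad z\in\bc q.
\end{equation}
In particular $K$ acts continuously and ergodically on $C^{*}(qAq)$. The
invariant state of an ergodic action of a compact group is a faithful trace
\cite{HLS}.

Consider the $p\times p$ matrix $v$ with the self-adjoint entries
$v_{ij}=qX_{i}(f_{j})q$. By \eqref{eq:ergodic}, $v^{*}v=Gq$ for a scalar
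matrix $G$, which is real and symmetric by the trace property. It is
positive definite by \eqref{eq:gram}. Thus $u=vG^{-1/2}$ is an isometry in
a matrix algebra with a faithful trace, and so it is unitary. It satisfies
$\alpha_{k}(u)=k^{T}u$.

Every irreducible representation of $K$ occurs in a tensor power of
$\bc^{p}$. Hence $A$ is the closed span of the entries of columns $w$ over
$A$ with $\alpha_{k}(w)=(k^{T})^{\otimes l}w$, $l\geq0$. For such a column,
$(u^{\otimes l})^{*}w$ has entries in $\bc q$ by \eqref{eq:ergodic}. So the
entries of $qw=u^{\otimes l}(u^{\otimes l})^{*}w$ are polynomials in the
$v_{ij}$. It follows that $qa=qaq$ for all $a\in A$. Thus $q$ commutes
with $A$, and $qA$ is generated by the $qX_{i}(f_{j})$.

If $aq=0$ for every good point, then the average of $a^{*}a$ over $K$
vanishes on a dense subset of $M$, and $a=0$. So the homomorphisms
$a\mapsto qa$ separate the elements of $A$. They send $B$ to scalars, hence
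$B$ is central. Derivations preserve the centre, so the $X_{i}(f_{j})$ are
central as well. Therefore each $qA$ is commutative, and so is $A$.

At a point of the spectrum lying over a good point, the horizontal
derivations are independent on the $f_{j}$. The vertical ones annihilate
the $f_{j}$, and are independent on the entries of the invertible
equivariant matrix $(X_{i}f_{j})$.
\end{proof}

\begin{Thm}\label{thm:limit}
Let $\ca_{n}$ be quantum Riemannian manifolds of dimension $p$ with bounded
geometry, whose bases converge in $\dist_{q}$ to a closed Riemannian
$p$-manifold $M$. Then $\ca_{\cu}=C^{\infty}(P)$, where $P$ is a connected
principal $K$-bundle over $M$, parallelised by the $X_{i}$.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:ultra} and the results recalled before it, there
is a unital order isomorphism of the self-adjoint part of $B_{\cu}$ onto
$C(M,\br)$ which carries $L_{\cu}$ to the Lipschitz constant. By Kadison's
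theorem it is a Jordan isomorphism, so $B_{\cu}\cong C(M)$. Since
$L_{\cu}\leq L$, Lemmas \ref{lem:base} and \ref{lem:commutative} give
$\ca_{\cu}=C^{\infty}(P)$, with $K$ acting locally freely. The metric on
$P$ for which the frame is orthonormal is $K$-invariant, and by Remark
\ref{rem:classical} the quotient $P/K$ is isometric to $M$. A stabiliser
$S\subset K$ acts faithfully on the horizontal space $\br^{p}$, so the
volume density of $P/K$ at the corresponding point is $1/|S|$. Hence the
action is free. The isometry is smooth by the Myers-Steenrod theorem.
\end{proof}

\begin{Prop}\label{prop:stable}
If, in Theorem \ref{thm:limit}, almost all $\ca_{n}$ are commutative, then
$\cb_{n}\cong C^{\infty}(M)$ for almost all $n$.
\end{Prop}

\begin{proof}
Let $P_{n}$ be the spectrum of $A_{n}$. Embed $P$ equivariantly in a
Euclidean representation of $K$ \cite{Br}. Lifting the embedding $j$ and
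averaging over $K$, we get equivariant maps $j_{n}$ from $P_{n}$ to the
same space, which represent $j$ in $\ca_{\cu}$. Their images approach $P$,
and after composing with the nearest point projection we may assume that
$j_{n}(P_{n})\subset P$. The sum of the squares of the $d\times d$ minors
of $(X_{i}j_{n})$ represents a strictly positive function on $P$, so it is
bounded below for almost all $n$. By Lemma \ref{lem:commutative}, $P_{n}$
is a closed manifold, and $j_{n}:P_{n}\to P$ is a covering.

Suppose that almost all these coverings have more than one sheet. Lift a
bump function on a ball of $P$ to a single sheet. The resulting functions
$a_{n}$ have uniformly bounded derivatives, so they represent some
$g\in C^{\infty}(P)$, and $\|a_{n}-g\circ j_{n}\|\to0$. This is impossible,
since $a_{n}$ takes the values $0$ and $1$ on one fibre of $j_{n}$. So
$j_{n}$ is an equivariant diffeomorphism.
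\end{proof}

\section{Poisson structures}

Throughout this section $\ca_{n}$, $M$ and $P$ are as in Theorem
\ref{thm:limit}. We often omit the index $n$, and we write $S\approx S'$
when $\|S_{n}-S'_{n}\|\to0$.

\subsection{The size of the commutators}\label{sub:comm}

Let $r=r_{n}\to0$, and put $D_{i}=-irX_{i}$ and
$G=\Lambda_{r}^{-2}=(1+\sum D_{i}^{2})^{-1}$. By Lemma \ref{lem:sobolev},
the operators $[D_{i},D_{j}]G$ and $[D_{i},r^{2}\Delta]G$ have norm $O(r)$.
Hence $G$ and the $D_{i}G$ define commuting self-adjoint elements of the
norm ultraproduct of the algebras $B(H_{n})$, and they satisfy
$\sum(D_{i}G)^{2}=G-G^{2}$ there. This is the equation of the one-point
compactification of $\br^{d}$. So there is a $^{*}$-homomorphism $\Op$ from
$C_{0}(\br^{d})$ to that ultraproduct, with
\[
\Op\big((1+|\eta|^{2})^{-1}\big)=G,\qquad
\Op\big(\eta_{i}(1+|\eta|^{2})^{-1}\big)=D_{i}G.
\]
For $f\in C_{c}(\br^{d})$ we always represent $\Op(f)$ by a sequence which
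is cut on both sides by $E(c/r)$, for some constant $c$. If $f$ is radial
we use the corresponding function of $r^{2}\Delta$. With this convention
$D_{i}\Op(f)\approx\Op(\eta_{i}f)$.

For a finite family $x=(x_{\beta})$ in $\ca_{n}$ put
\[
c(x)=\sum x_{\beta}^{*}x_{\beta},\qquad\|x\|=\|c(x)\|^{1/2},\qquad
\|x\|_{2}=\tau(c(x))^{1/2}.
\]
The product of two families is $xy=(x_{\beta}y_{\beta'})$, and
$\|xy\|\leq\|x\|\|y\|$. Operators act on families componentwise. The map
$V_{x}:a\mapsto(x_{\beta}a)$, from $H_{n}$ to a sum of copies of $H_{n}$,
has norm $\|x\|$. It is an isometry if $c(x)=1$.

\begin{Lemma}\label{lem:shift}
Let $\xi\in\br^{d}$, and let $x=x_{n}$ be families with $c(x)=1$ and
$\|(D_{i}-\xi_{i})x\|\to0$ for all $i$. Then
\[
\Op(g)V_{x}\Op(f)\approx V_{x}\Op\big(g(\cdot+\xi)f\big),
\qquad g\in C_{0}(\br^{d}),\ f\in C_{c}(\br^{d}).
\]
\end{Lemma}

\begin{proof}
The Leibniz rule gives
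$D_{i}V_{x}\Op(f)\approx V_{x}\Op((\eta_{i}+\xi_{i})f)$. Since $GD_{i}$ is
bounded, we can use this twice, and get
\[
V_{x}\Op(f)=G\Big(1+\sum D_{i}^{2}\Big)V_{x}\Op(f)
\approx GV_{x}\Op\big((1+|\eta+\xi|^{2})f\big).
\]
So the statement holds, for all $f$, when $\Op(g)$ is $G$ or
$GD_{i}\approx D_{i}G$. The functions $g$ for which it holds form a closed
subalgebra, which is all of $C_{0}(\br^{d})$ by the Stone-Weierstrass
theorem.
\end{proof}

The following estimate is the heart of the proof. For $h\in\ca_{n}$ let
$s_{h}(R)$ be the norm of the operator $(\ad h)E(R)$ on $H_{n}$.

\begin{Prop}\label{prop:key}
Let $\gamma=d+k_{0}+2$. There is $R_{0}\geq1$ such that, for almost all
$n$,
\[
s_{h}(R)\leq R^{\gamma}s_{h}(R_{0}),\qquad h\in\ca_{n},\ R\geq1.
\]
\end{Prop}

\begin{proof}
The function $s_{h}$ is bounded, increasing and right continuous, so
$s_{h}(R)R^{-\gamma}$ attains its maximum on $[1,\infty)$. If the statement
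fails, there are $h_{n}$ for which this maximum is positive and is attained
at a point $1/r_{n}$, with $r_{n}\to0$. Let $T=\ad h/s_{h}(1/r)$. Then
\begin{equation}\label{eq:peak}
\|TE(1/r)\|=1,\qquad\|TE(t/r)\|\leq t^{\gamma}\quad(t\geq r).
\end{equation}
Decomposing the spectrum dyadically, we deduce
\begin{equation}\label{eq:Tbounds}
\|T\Lambda_{r}^{-\gamma-1}\|\leq C,\qquad
\|T\Lambda^{-\gamma-1}\|\leq Cr^{\gamma}.
\end{equation}

We first show that for every $\xi\in\br^{d}$ there are families $x=x_{n}$,
with $c(x)=1$, such that
\begin{itemize}
\item[$(a)$] $\|(D_{i}-\xi_{i})x\|\to0$ for all $i$;
\item[$(b)$] $\lim r^{|I|}\|X_{I}x\|\leq(|\xi|+1)^{|I|}$ for all $I$;
\item[$(c)$] $\|V_{T(x)}\Lambda_{r}^{-k_{0}}\|\to0$.
\end{itemize}
These are countably many conditions. By a diagonal argument it is enough to
satisfy $(b)$ and $(c)$, and to make the limits in $(a)$ at most a given
$\eps\in(0,1)$.

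As the $X_{i}$ parallelise $P$, there is a finite open cover of $P$ on
whose members we have smooth real functions $f_{\beta}$ with
$|X_{i}f_{\beta}-\xi_{i}|<\eps/2$. Take a subordinate smooth partition
$\sum\varphi_{\beta}^{2}=1$. If $\rho>0$ is small, the family
$z=(\varphi_{\beta}e^{if_{\beta}/\rho})$ satisfies
\[
c(z)=1,\qquad\|(-i\rho X_{i}-\xi_{i})z\|<\eps.
\]
Lift it to families in $\ca_{n}$ with bounded Sobolev norms. For the lifts
$c(z)$ tends to $1$ in every Sobolev norm. After multiplying on the right
by $c(z)^{-1/2}$, both relations hold in $\ca_{n}$, for almost all $n$.

Put $x=z^{k}$, where $k=\lfloor\rho/r\rfloor$. Then $c(x)=1$. By the
Leibniz rule $\|(-i\rho X_{i}-k\xi_{i})x\|\leq k\eps$, which gives the
bound required in $(a)$. Next expand $X_{I}z^{j}$, for $j\leq k$. There are
$O(k^{|I|-1})$ terms in which some factor is differentiated more than once,
and they have bounded norms. There are at most $k^{|I|}$ other terms, each
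of norm at most $((|\xi|+1)/\rho)^{|I|}$. This proves $(b)$. With Lemma
\ref{lem:sobolev}, it also shows that the operators
$\Lambda_{r}^{l}V_{z^{j}}\Lambda_{r}^{-l}$, $j\leq k$, are uniformly
bounded for each $l\geq0$. Finally, $T(x)$ is the sum of the $k$ families
$z^{k-1-j}T(z)z^{j}$. For $a\in\ca_{n}$, the Sobolev inequality and
\eqref{eq:Tbounds} give
\begin{align*}
\|z^{k-1-j}T(z)z^{j}a\|_{2}
&\leq\|T(z)\|_{2}\Big(\sum_{\beta}\|(z^{j}a)_{\beta}\|^{2}\Big)^{1/2}\\
&\leq Cr^{\gamma}\|\Lambda^{k_{0}}(z^{j}a)\|_{2}
\leq Cr^{\gamma-k_{0}}\|\Lambda_{r}^{k_{0}}a\|_{2}.
\end{align*}
Since $k=O(1/r)$ and $\gamma>k_{0}+1$, we get $(c)$.

Now let $0<t<1$, and let $f\in C_{c}(\br^{d})$, $0\leq f\leq1$, be
supported in a ball of radius $t/2$ with centre $-\xi$. Take $x$ as above.
Since $T$ is a derivation, $TV_{x}=V_{x}T+V_{T(x)}$. As $V_{x}$ is an
isometry, $(c)$ gives
\[
\lim\|T\Op(f)\|=\lim\|TV_{x}\Op(f)\|.
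\]
Let $g$ be a radial function, $0\leq g\leq1$, equal to $1$ for
$|\eta|\leq t/2$ and to $0$ for $|\eta|\geq t$. By Lemma \ref{lem:shift},
$(1-\Op(g))V_{x}\Op(f)\approx0$. By $(b)$, this operator stays bounded when
multiplied on the left by $\Lambda_{r}^{\gamma+2}$. By interpolation, it
still tends to zero when multiplied by $\Lambda_{r}^{\gamma+1}$, and hence
when multiplied by $T$. From \eqref{eq:peak} we conclude that
\[
\lim\|T\Op(f)\|\leq\lim\|T\Op(g)\|\leq t^{\gamma}.
\]
A function equal to $1$ near the closed unit ball can be written as a sum
of at most $Ct^{-d}$ such functions $f$, with $C$ depending only on $d$. So
$1=\|TE(1/r)\|\leq Ct^{\gamma-d}$, which is false for small $t$.
\end{proof}

\begin{Thm}\label{thm:bracket}
Assume that almost all $\ca_{n}$ are noncommutative. Then there are
$\hbar_{n}>0$ such that
\[
\{[a_{n}],[b_{n}]\}=\big[\,i\hbar_{n}^{-1}(a_{n}b_{n}-b_{n}a_{n})\,\big]
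\]
is a well defined, non-zero Poisson bracket on $\ca_{\cu}=C^{\infty}(P)$.
The $X_{i}$ are Poisson vector fields.
\end{Thm}

\begin{proof}
Let $\hbar_{n}$ be the maximum of $\|ab-ba\|_{2}$ over unit vectors $a,b$
in the range of $E(R_{0})$. Proposition \ref{prop:key} and a dyadic
decomposition give
$\|hb-bh\|_{2}\leq Cs_{h}(R_{0})\|\Lambda^{\gamma+1}b\|_{2}$. We use this
first with $h$ in the range of $E(R_{0})$, to get
$s_{a}(R_{0})\leq C\hbar_{n}\|\Lambda^{\gamma+1}a\|_{2}$, and then with
$h=a$. The result is
\[
\|ab-ba\|_{2}\leq
C\hbar_{n}\|\Lambda^{\gamma+1}a\|_{2}\|\Lambda^{\gamma+1}b\|_{2},
\qquad a,b\in\ca_{n}.
\]
In particular $\hbar_{n}>0$. By the Leibniz rule, a similar inequality
holds for every Sobolev norm of the commutator. Hence the bracket is well
defined and takes values in $\ca_{\cu}$. It is non-zero on the classes of
vectors attaining the maximum. Reality, skew-symmetry, the Leibniz and
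Jacobi identities, and the compatibility with the $X_{i}$ hold for each
$n$, and pass to the limit.
\end{proof}

\subsection{Poisson frames}\label{sub:poisson}

Let now $\pi\neq0$ be any Poisson structure on $P$ which is preserved by
the frame, and hence by $K$. Let $\fv=\br^{p}\oplus\fk$ be the space of
constant combinations of the $X_{i}$. Their flows act transitively on $P$,
so $\pi$ has constant rank $k\geq2$. Its symplectic leaves form a
foliation $\cf$, which is preserved by $\fv$.

We recall three classical results.
\begin{itemize}
\item[$(1)$] Suppose that the vector fields preserving a foliation of a
closed manifold span every tangent space. Then the closures of the leaves
are the fibres of a smooth locally trivial fibration, and on each fibre the
foliation is a Lie foliation with dense leaves (Molino \cite{Mo}).
\item[$(2)$] For a Lie foliation with dense leaves of a closed manifold
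$F$, there are a simply connected Lie group $N$, a homomorphism
$\rho:\pi_{1}(F)\to N$ with dense image, and a $\rho$-equivariant locally
trivial fibration $D:\wt F\to N$ of the universal cover, whose fibres are
the lifted leaves (Fedida \cite{Fe}).
\item[$(3)$] If, in $(2)$, the leaves have polynomial growth, then $N$ is
nilpotent (Carri\`ere \cite{Ca}).
\end{itemize}

Let $P\to W$ be the fibration given by $(1)$ for $\cf$, with fibres
$F_{w}$ of dimension $m\geq k$. The elements of $\fv$ project to vector
fields on $W$, and $K$ acts on $W$. Let $\ff_{w}\subset\fv$ consist of the
fields whose projection vanishes at $w$. They parallelise $F_{w}$. A field
in $\fv$ which is tangent to $\cf$ at one point of $F_{w}$ is tangent to it
along the whole leaf, because it preserves $\cf$, and so on all of $F_{w}$.
Such fields form a $k$-dimensional subspace $\fs_{w}\subset\ff_{w}$. Both
subspaces depend smoothly and equivariantly on $w$.

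\begin{Lemma}\label{lem:fibre}
The leaves in $F=F_{w}$ are the orbits of a locally free action of
$\fs_{w}^{*}\cong\br^{k}$, which depends smoothly and equivariantly on $w$
and has a unique invariant probability measure. The manifold $F$ is
aspherical, and $\pi_{1}(F)$ is nilpotent.
\end{Lemma}

\begin{proof}
An element $u\in\fv^{*}$ defines a one-form on $P$ which is constant on the
frame. Put $Z_{u}=\pi^{\sharp}u$. On $F$ this field depends only on the
restriction of $u$ to $\fs_{w}$, and the $Z_{u}$, $u\in\fs_{w}^{*}$,
parallelise the leaves. Let $\omega$ be the symplectic form of a leaf in
$F$. For $Y\in\fs_{w}$ the form $\iota_{Y}\omega$ is closed, and its value
on $Z_{u}$ is the constant $\pm u(Y)$. Hence it vanishes on
$[Z_{u},Z_{u'}]$. These forms span the cotangent spaces of the leaf, so the
$Z_{u}$ commute. This gives the action.

The leaves therefore have polynomial growth. By $(3)$, $N$ is nilpotent,
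and so contractible. By $(2)$ the leaves in $\wt F$ are simply connected,
and $D$ is a principal $\br^{k}$-bundle. Thus $\wt F$ is contractible. An
invariant measure on $F$ lifts to the product of Lebesgue measure on the
fibres of $D$ with a Radon measure on $N$. The latter is invariant under a
dense subgroup, so it is a Haar measure. This proves uniqueness.

Since $\br^{k}$ is abelian and its orbits are dense, all points of $F$ have
the same discrete stabiliser. An element of $\ker\rho$ moves each point of
$\wt F$ by an element of this stabiliser, which is the same for all points
by continuity. So it commutes with all deck transformations. Thus
$\pi_{1}(F)$ is a central extension of a subgroup of $N$.
\end{proof}

\begin{Lemma}\label{lem:tori}
Assume that $\pi_{1}(F)$ is abelian. Then the flat bundle of tori
$H_{1}(F_{w};\br)/H_{1}(F_{w};\bz)$ over $W$ acts on the fibres of
$P\to W$, smoothly, simply transitively and $K$-equivariantly. Moreover,
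the stabiliser in $K$ of some $w\in W$ is finite.
\end{Lemma}

\begin{proof}
Now $F$ is homotopy equivalent to $\bt^{m}$, and $N=\br^{m-k}$. The
components of $dD$ descend to closed one-forms on $F$. We call their
constant combinations {\it basic}. Their cohomology classes span a space of
dimension $m-k$, since the image of $\rho$ spans $N$. The value of a basic
form on an element of $\ff_{w}$ is constant along the leaves, hence
constant. So the basic forms are identified with $(\ff_{w}/\fs_{w})^{*}$,
and depend smoothly on $w$.

Let $\nu_{w}$ be the invariant probability measure, and define the
asymptotic cycle $a_{w}:\fs_{w}^{*}\to H_{1}(F_{w};\br)$ by
\[
\langle[\beta],a_{w}u\rangle=\int\beta(Z_{u})\,d\nu_{w}.
\]
Its range annihilates the basic classes. It is equivariant and continuous
in $w$, because $\nu_{w}$ is unique. If a closed form $\beta$ is averaged
over larger and larger cubes in $\fs_{w}^{*}$, its class does not change,
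and by unique ergodicity its value on $Z_{u}$ tends uniformly to
$\langle[\beta],a_{w}u\rangle$.

Choose closed forms $\beta_{1},\dots,\beta_{k}$ which complete the classes
of $dD_{1},\dots,dD_{m-k}$ to a basis of $H^{1}(F;\br)$, and a basis
$u_{1},\dots,u_{k}$ of $\fs_{w}^{*}$. For a volume form $\Omega$ which does
not depend on the $\beta_{i}$, we have
\[
\beta_{1}\wedge\dots\wedge\beta_{k}\wedge dD_{1}\wedge\dots\wedge dD_{m-k}
=\det\big(\beta_{i}(Z_{u_{j}})\big)\,\Omega.
\]
The integral of the left hand side is non-zero, as $F$ has the cohomology
ring of a torus. Averaging the $\beta_{i}$, we get
$\det\langle[\beta_{i}],a_{w}u_{j}\rangle\neq0$. So $a_{w}$ is an
isomorphism onto the annihilator of the basic classes.

Fix $K$-invariant metrics on the bundles $H^{1}(F_{w};\br)$ and
$\fs_{w}^{*}$, and let $\eps>0$. Consider the linear maps $\sigma$ which
assign to each class $c\in H^{1}(F_{w};\br)$ a closed form representing it,
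which give the basic form when $c$ is basic, and which satisfy
\[
|\sigma(c)(Z_{u})-\langle c,a_{w}u\rangle|<\eps
\qquad\text{on }F_{w},\text{ for }|c|=|u|=1.
\]
They form a convex set, which is non-empty by averaging. Each of them
extends smoothly to the nearby fibres: use a local trivialisation on a
complement of the basic classes. With a partition of unity on $W$ and an
average over $K$, we obtain a smooth equivariant family $\sigma_{w}$.

Take $\eps$ smaller than $\|a_{w}^{-1}\|^{-1}$ for all $w$. If
$\sigma_{w}(c)$ vanishes at a point, the inequality shows that the
component of $c$ orthogonal to the basic classes is zero. So
$\sigma_{w}(c)$ is basic, and $c=0$. Thus $\sigma_{w}$ is a coframe of
closed forms. Integrating it gives a local diffeomorphism from $F_{w}$ to
$H_{1}(F_{w};\br)/H_{1}(F_{w};\bz)$, unique up to translation. It is an
isomorphism on fundamental groups, hence a diffeomorphism. This defines the
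action.

Let finally $w$ lie on a principal $K$-orbit of $W$, and let $S$ be the
identity component of its stabiliser. Then $S$ acts trivially on the normal
space to the orbit \cite{Br}, which is $\fv/(\fk+\ff_{w})$. Being
connected, it acts trivially on the homology of $F_{w}$. We have embedded
$(\ff_{w}/\fs_{w})^{*}$ in $H^{1}(F_{w};\br)$, and $\fs_{w}^{*}$ in
$H_{1}(F_{w};\br)$, equivariantly. By complete reducibility $S$ acts
trivially on $\ff_{w}$, and then on $\fv/\fk=\br^{p}$. So $S$ is trivial.
\end{proof}

\begin{Thm}\label{thm:poisson}
If $P$ has a non-zero Poisson structure preserved by the frame, then
$\pi_{1}(M)$ has an infinite nilpotent normal subgroup, or the universal
cover $\wt M$ has an effective action of a torus of dimension at least two
which is normalised by $\pi_{1}(M)$.
\end{Thm}

\begin{proof}
The image of $\pi_{1}(F)$ in $\pi_{1}(P)$ is normal, and $\pi_{1}(P)$ maps
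onto $\pi_{1}(M)$. So the image of $\pi_{1}(F)$ in $\pi_{1}(M)$ is a
nilpotent normal subgroup, by Lemma \ref{lem:fibre}. Suppose that it is
finite, and let $\Pi\subset\pi_{1}(F)$ be the kernel, a subgroup of finite
index. The kernel of $\pi_{1}(F)\to\pi_{1}(P)$ is the image of
$\pi_{2}(W)$, and is therefore central. The kernel of
$\pi_{1}(P)\to\pi_{1}(M)$ is a quotient of $\pi_{1}(K)$, and is therefore
cyclic. Hence $\Pi$ is abelian. The group $\pi_{1}(F)$ is nilpotent and
torsion free, and has an abelian subgroup of finite index, so it is
abelian. Thus Lemma \ref{lem:tori} applies.

Pull the flat bundle $H_{1}(F_{w};\br)$ back to $P$. It is $K$-equivariant
and $K$ acts freely, so it comes from a flat bundle on $M$. It is therefore
trivial on the pull-back $\wt P$ of $P$ to $\wt M$. By Lemma
\ref{lem:tori}, its flat sections define commuting complete vector fields
on $\wt P$, whose orbits are the components of the preimages of the fibres
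$F_{w}$. They integrate to a free action of the torus
$H_{1}(F;\br)/\Pi$, of dimension $m\geq2$. This action is normalised by
$\pi_{1}(M)$ and by $K$. Since $K$ is connected, it commutes with the
torus, and the action descends to $\wt M$. If $w$ has finite stabiliser,
then $\ff_{w}\cap\fk=0$, so the corresponding orbits in $\wt M$ have
dimension $m$. The kernel of the action on $\wt M$ is therefore finite, and
we divide by it.
\end{proof}

\section{Noncommutative approximation}

\subsection{The possible limits}

We can now put the three steps together. In this section limits are
ordinary limits.

\begin{Thm}\label{main}
Let $\ca_{n}$ be quantum Riemannian manifolds of dimension $p$ with bounded
geometry, whose bases converge in the quantum Gromov-Hausdorff distance to
a closed Riemannian $p$-manifold $M$. Then at least one of the following
holds.
\begin{itemize}
\item[$(i)$] For all large $n$, $\ca_{n}$ is commutative and
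$\cb_{n}\cong C^{\infty}(M)$.
\item[$(ii)$] $\pi_{1}(M)$ has an infinite nilpotent normal subgroup.
\item[$(iii)$] A torus of dimension at least two acts effectively on
$\wt M$, and is normalised by $\pi_{1}(M)$.
\end{itemize}
\end{Thm}

\begin{proof}
If $(i)$ fails, take a free ultrafilter containing the set of those $n$ for
which it fails. By Theorem \ref{thm:limit} and Proposition
\ref{prop:stable}, almost all $\ca_{n}$ are noncommutative. Theorems
\ref{thm:bracket} and \ref{thm:poisson} then give $(ii)$ or $(iii)$.
\end{proof}

The matricial distances dominate Rieffel's, so the theorem applies to them
as well.

\begin{Cor}\label{cor:iff}
For a closed simply connected $p$-manifold $M$, the following are
equivalent.
\begin{itemize}
\item[$(i)$] For some Riemannian metric, $M$ is the quantum
Gromov-Hausdorff limit of noncommutative bases of quantum Riemannian
manifolds of dimension $p$ with bounded geometry.
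\item[$(ii)$] $M$ admits an effective action of $\bt^{2}$.
\end{itemize}
\end{Cor}

\begin{proof}
One implication is contained in Theorem \ref{main}. The other is proved in
subsection \ref{ex1}.
\end{proof}

In dimension four, by the classification of Orlik and Raymond \cite{OR},
such a manifold must be a connected sum of copies of $S^{4}$,
$S^{2}\times S^{2}$, and $\bc P^{2}$ with either orientation.

\begin{Cor}\label{cor:gap}
Let $M$ be a closed Riemannian $p$-manifold of one of the following kinds.
\begin{itemize}
\item[$(a)$] $M$ is simply connected and has no effective
$\bt^{2}$-action. This includes $S^{2}$ and the simply connected spin
manifolds with non-zero $\hat A$-genus, such as the K3 surface.
\item[$(b)$] $M$ is aspherical and $\pi_{1}(M)$ has no non-trivial abelian
normal subgroup. This includes the manifolds of negative curvature.
\end{itemize}
For every choice of the bounds in Definition \ref{def:framed} there is
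$\eps>0$ with the following property. If a quantum Riemannian manifold of
dimension $p$ satisfies these bounds and $\dist_{q}(B,C(M))<\eps$, then it
is commutative and $\cb\cong C^{\infty}(M)$.
\end{Cor}

\begin{proof}
It is enough to exclude $(ii)$ and $(iii)$ of Theorem \ref{main}. In case
$(a)$ this is the hypothesis. For spin manifolds it follows from the
theorem of Atiyah and Hirzebruch \cite{AH} that a non-trivial circle action
forces the $\hat A$-genus to vanish.

In case $(b)$, the centre of a non-trivial nilpotent normal subgroup would
be a non-trivial abelian normal subgroup, which excludes $(ii)$. Suppose
that $(iii)$ holds, and let $Q$ be the fixed set in $\wt M$ of the elements
of order at most two in the torus. By Smith theory \cite{Br}, $Q$ is a
non-empty submanifold which is acyclic modulo $2$. It is invariant under
$\pi_{1}(M)$, and $\dim Q<p$ since the action is effective. Then
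\[
H_{p}(M;\bz/2)=H_{p}(\pi_{1}(M);\bz/2)=H_{p}(Q/\pi_{1}(M);\bz/2)=0,
\]
which is absurd.
\end{proof}

In particular, the torus is the only closed orientable surface which is a
limit of noncommutative surfaces of bounded geometry.

\subsection{Examples}

The first example completes the proof of Corollary \ref{cor:iff}. The
second shows that the dimensions must be assumed equal, and the third that
the torus need not act by isometries.

\subsubsection{Example 1}\label{ex1}

Let $\bt^{2}$ act effectively on a closed oriented manifold $M$, and choose
an invariant metric. The action lifts to the oriented orthonormal frame
bundle $P$, where it commutes with $K$ and with the canonical horizontal
fields. Write $a=\sum_{k\in\bz^{2}}a_{k}$ for the decomposition of
$a\in C^{\infty}(P)$ into weight vectors. Following \cite{RiDef,CL}, let
$\ca_{\theta}$ be $C^{\infty}(P)$ with the product
\begin{equation}\label{eq:moyal}
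a\times_{\theta}b=\sum_{k,l}e^{i\theta(k_{1}l_{2}-k_{2}l_{1})}a_{k}b_{l}.
\end{equation}
The normalised volume is a trace, and the frame fields are derivations
which preserve it. The Hilbert space and the Laplacian do not depend on
$\theta$. Left multiplication by $a_{k}$ is the ordinary multiplication
composed with a unitary translation. So
$\|a\|\leq\sum_{k}\|a_{k}\|_{\infty}$, which is bounded by a fixed Sobolev
norm. The family $\ca_{\theta}$ therefore has bounded geometry.

If $\theta_{n}\to0$, then $\ca_{\cu}$ is $C^{\infty}(P)$ with the pointwise
product, for every $\cu$. By Remark \ref{rem:classical} the bases converge
to $M$. This convergence is of the kind established in
\cite{LiTheta,LiOU}. The action on $M$ has a free orbit, so there are
$a,b\in C^{\infty}(M)$ of weights $(1,0)$ and $(0,1)$ with $ab\neq0$. Their
commutator is $2i\sin\theta\,ab$. Hence the base is noncommutative for
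$0<\theta<\pi$.

\subsubsection{Example 2}\label{ex2}

Let $J_{1},J_{2},J_{3}$ be the generators of the $n$-dimensional
irreducible representation of $SU(2)$, and give $M_{n}(\bc)$ the
derivations $\delta_{j}=\ad(iJ_{j})$. Their span is closed under brackets.
The Laplacian has eigenvalues $l(l+1)$, $l<n$, with multiplicities $2l+1$,
and $\|a\|\leq\sqrt{2l+1}\,\|a\|_{2}$ on the corresponding eigenspace. By
Remark \ref{rem:trivial} we get quantum Riemannian manifolds of dimension
three with bounded geometry. As in \cite{RiSphere}, the base of the
ultraproduct is $C^{\infty}(S^{2})$ with the rotation fields, and by Remark
\ref{rem:classical} the bases converge to the round sphere. So $S^{2}$ is a
limit of noncommutative manifolds of dimension three, though not of
dimension two.

\subsubsection{Example 3}\label{ex3}

Consider $C^{\infty}(\bt^{2})$ with the product \eqref{eq:moyal}, fix
$0<\eps<1$, and put
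\[
\delta_{1}=\partial_{1},\qquad
\delta_{2}=\partial_{2}+\frac{i\eps}{2\theta}\ad(\sin x_{1}).
\]
On functions of weight $l$ in the second variable, $\delta_{2}$ is the
ordinary multiplication by
\[
i\Big(l+\eps\cos x_{1}\,\frac{\sin\theta l}{\theta}\Big).
\]
The modulus of this function lies between $(1-\eps)|l|$ and $(1+\eps)|l|$.
Every iterated bracket is the multiplication by a trigonometric polynomial
in $x_{1}$ times $\theta^{-1}\sin\theta l$. The Laplacian is a direct sum
of Schr\"odinger operators on the circle, and its Sobolev norms are
equivalent to the flat ones, uniformly in $\theta$. By Remark
\ref{rem:trivial} we get a family of dimension two with bounded geometry.

As $\theta\to0$ the frame tends to $\partial_{1}$,
$(1+\eps\cos x_{1})\partial_{2}$, and the bases converge to the torus with
the metric
\[
dx_{1}^{2}+(1+\eps\cos x_{1})^{-2}dx_{2}^{2}.
\]
This metric is not flat on any open set, so it has no pair of independent
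commuting Killing fields, even locally. The symmetry found in Theorem
\ref{main} thus belongs to the smooth manifold, and in general not to the
limit metric.

\end{document}
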